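# Size and anisotropy distributions of embedded nanoparticles are determined by their equilibrium magnetization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The magnetic size and the anisotropy of embedded clusters, such as cobalt in niobium, are usually fitted with distributions of prescribed shape. We prove that no such shape is needed for non-interacting, randomly oriented macrospins of bounded size. The equilibrium magnetization in any window of field and temperature determines the magnetic size distribution, whatever the anisotropy. A measurement error $\varepsilon$ leaves an uncertainty of order $1/\ln(1/\varepsilon)$, and this rate is optimal. The same data separate cubic from second-order anisotropy at each size. They also determine the joint distribution of the moment and of both constants of a biaxial anisotropy, although the data depend on only two variables. No relaxation model or attempt time enters.

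## I. INTRODUCTION

The stability of the magnetization of a small cluster depends on its magnetic volume and on its anisotropy. Both can be measured on one cluster at a time, or deduced from the response of an assembly. The second approach is far more common, but it requires the solution of an inverse problem.

Jamet *et al.* [1] followed it for 3 nm cobalt clusters in niobium. Neglecting anisotropy and assuming a log-normal law, they found magnetic diameters of 2.3 and 1.8 nm, and inferred a magnetically dead layer. Assuming a single anisotropy constant and a range of attempt times, they obtained $K_{eff}=(2.0\pm0.3)\times10^6$ erg/cm³. They left open whether this anisotropy is cubic or due to shape.

Single-cluster experiments later revealed uniaxial, biaxial and cubic terms [2]. For assemblies, the "triple fit" [3] and its extensions to biaxial anisotropy [4] and to a dispersion of the anisotropy constant [5] still prescribe the form of the distributions. Free-form inversions [6] use the Langevin function, which omits anisotropy. The effect of anisotropy on equilibrium curves is well documented [7] and has been used to fit one uniaxial energy [8]. Thermal fluctuation tomography [9] maps volumes and switching fields of uniaxial grains, but requires a relaxation model. To our knowledge, it has not been shown that the data determine the joint distribution of size and anisotropy.

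The present paper gives such a proof. We first describe the analytic structure of the magnetization curves. We then deduce the magnetic size (Result 1) and the anisotropy (Results 2 and 3). The work is theoretical and reports no measurement or computation.

## II. MODEL

A cluster has moment $\mu\mathbf u$, with $|\mathbf u|=1$, and energy $-\mu\mathbf B\cdot\mathbf u-a(\mathbf u)$. The anisotropy $a$ is a continuous function with zero mean on the sphere, defined up to a rotation. An assembly is a positive measure $P$ on the pairs $(\mu,a)$. We assume that:

- the clusters are non-interacting, randomly oriented and in thermal equilibrium;
- $\mu$ and $a$ do not depend on temperature in the measured range;
- $0<\mu_-\le\mu\le\mu_+$ and $|a|\le a_+$, as in any finite sample.

We choose units in which $\mu_+=1$ and the total mass of $P$ is at most 1. That mass need not be known.

Let $b=B/k_BT$ and $\beta=1/k_BT$. Write $d\mathbf u$ for the normalized measure on the sphere and $\langle\cdot\rangle$ for the corresponding average. The moment of the sample is

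$$M_P(b,\beta)=\frac{\partial}{\partial b}\int g(\mu b;\beta a)\,dP,\qquad g(x;a)=\langle\ln z\rangle_{\mathbf n},\qquad z=\int e^{x\,\mathbf n\cdot\mathbf u+a(\mathbf u)}d\mathbf u. \tag{1}$$

It is measured in a window $W$, which is any compact set of $(b,\beta)$ with non-empty interior.

In the complex tube $|\mathrm{Im}\,b|<\pi/8$, $|\mathrm{Im}\,\beta|<\pi/(8a_+)$, the phase of the integrand of $z$ is at most $\pi/4$. Hence $z\neq0$ and $|\partial_xz/z|\le\sqrt2$. So $M_P$ is holomorphic and bounded by $\sqrt2$ in the tube. In particular, two assemblies that agree on $W$ agree for all real $b$ and $\beta$.

To compare two assemblies we put $\nu=P-P'$ and $M_\nu=M_P-M_{P'}$. For a function $c(a)$, let $\nu[c]$ be the projection of $c\,\nu$ on the $\mu$ axis, and let

$$\hat\nu[c](s)=\int\mu^{-s}c(a)\,d\nu .$$

This is an entire function of exponential type, that is, bounded by $Ce^{C|s|}$. If it vanishes identically, all moments of $\nu[c]$ vanish, so $\nu[c]=0$.

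## III. STRUCTURE OF THE MAGNETIZATION CURVES

In this section $a=a_2+a_4+\dots+a_L$, where $a_l$ is a spherical harmonic of even degree $l$. For any such harmonic, the classical Bessel-function formula reads

$$\int e^{x\,\mathbf n\cdot\mathbf u}a_l(\mathbf u)\,d\mathbf u=\frac{e^x\theta_l(y)-e^{-x}\theta_l(-y)}{2x}\,a_l(\mathbf n),\qquad \theta_l(y)=\sum_{j=0}^l\frac{(l+j)!}{j!\,(l-j)!}\Big(-\frac y2\Big)^j, \tag{2}$$

with $y=1/x$. Let $T_y$ multiply the harmonics of degree $l$ by $\theta_l(y)$. Then $T_y=1+\frac y2\Delta+O(y^2)$, where $\Delta$ is the Laplacian on the sphere. Define

$$U(y)=T_y\,e^{\beta a},\qquad S=\tfrac12\big[\ln U(y)-\ln U(-y)\big],\qquad h(x)=\ln(1-e^{-2x}).$$

Here $U$ and $S$ are formal power series in $\beta$ whose coefficients are polynomials in $y$. Equation (2) gives, order by order in $\beta$,

$$\ln z=x-\ln 2x+\ln U(y)+h(x+S).$$

For $k\ge1$, the coefficient of $\beta^k$ in $g(x;\beta a)$ is therefore

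$$g_k(x;a)=\rho_k(1/x;a)+\sum_{m=1}^k\sum_i c_{kmi}(a)\,x^{-i}h^{(m)}(x). \tag{3}$$

The function $\rho_k$ is a polynomial in $1/x$, and $c_{kmi}$ is the coefficient of $\beta^ky^i$ in $\langle S^m\rangle/m!$. Each $c_{kmi}$ is a rotation-invariant homogeneous polynomial of degree $k$ in $a$. We need the two extreme values of $i$.

**Lowest powers.** We have $S=\frac y2\big(\beta\Delta a+\beta^2|\nabla a|^2\big)+O(y^3)$. So $c_{kmi}=0$ for $i<m$. For $k/2\le m\le k$, the coefficient $c_{kmm}$ is a positive multiple of $D_{k,k-m}$, where

$$D_{kj}(a)=\big\langle(\Delta a)^{k-2j}\,|\nabla a|^{2j}\big\rangle . \tag{4}$$

**Highest powers.** The coefficient of $\beta^k$ in $U$ has degree at most $kL$ in $y$. Its terms in $y^{kL}$ and $y^{kL-1}$ come from the harmonic of degree $kL$ of $a^k$, so they depend only on $a_L$. These properties are preserved by sums and products, and so they hold for $\ln U$.

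Since $S$ is odd in $y$ and $kL$ is even, we obtain:

- $c_{kmi}=0$ for $m+i>kL$;
- for $m+i=kL$, $c_{kmi}$ depends only on $a_L$;
- $c_{k,k,kL-k}$ is a non-zero multiple of $\langle a_L^k\rangle$, because only the first-order term of $S$ contributes to it.

Now suppose that $M_\nu=0$ on $W$. Then $\int g_k(\mu b;a)\,d\nu$ is constant for $b>0$. By Eq. (3), it is a polynomial in $1/b$ plus a part that decays exponentially as $b\to\infty$. The polynomial must equal the constant, so the second part vanishes for every $b>0$.

We take the Mellin transform of that part. From $h(x)=-\sum_{N\ge1}e^{-2Nx}/N$ we find, for $\mathrm{Re}\,s>kL$,

$$\int_0^\infty b^{s-1}(\mu b)^{-i}h^{(m)}(\mu b)\,db=(-1)^{m+1}\,2^{m+i-s}\mu^{-s}\,\Gamma(s-i)\,\zeta(s+1-m-i).$$

Put $p_i(s)=\Gamma(s-i)/\Gamma(s-kL)$, a monic polynomial of degree $kL-i$. Then

$$\sum_r2^r\zeta(s+1-r)F_r(s)=0,\qquad F_r(s)=\sum_{m+i=r}(-1)^m\,p_i(s)\,\hat\nu[c_{kmi}](s). \tag{5}$$

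This single equation splits into one equation for each $r$, by the following auxiliary fact. It is related to the difference independence of $\zeta$ proved by Chiang and Feng [10] for coefficients of smaller growth. The proof uses Bagchi's comparison of $\zeta$ with random Euler products [11].

**Lemma 1.** *Let $G_0,\dots,G_J$ be entire functions of exponential type. If $\sum_rG_r(s)\zeta(s+r)=0$ for $\mathrm{Re}\,s>1$, then all the $G_r$ vanish.*

*Proof.* Suppose not, and discard the $G_r$ that vanish identically. Let $Q$ be the rectangle $-J<\mathrm{Re}\,s<2$, $|\mathrm{Im}\,s|<1$.

Consider the zeros of the $G_r$ and of those differences $G_r-G_j$ that are not identically zero. By Jensen's formula, there are $O(\tau)$ of them in $|s|\le\tau$. By Markov's inequality, there is then a number $q$ such that, for every $\tau\geq1$, the translate $Q+it$ contains at most $q$ of these zeros for at least half of the $t\in[0,\tau]$. Call such $t$ good.

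By the Kronecker–Weyl theorem, the points $(p^{-it})_{p\ \mathrm{prime}}$ are equidistributed in the infinite torus. The closure of those with good $t$ therefore has Haar measure at least $1/2$. Take $\omega=(\omega_p)$ in this closure, and good $t_n$ with $p^{-it_n}\to\omega_p$ for every $p$. For $\mathrm{Re}\,s>1$,

$$\zeta(s+it_n)\to Z_\omega(s)=\prod_p(1-\omega_pp^{-s})^{-1}.$$

Along a subsequence, the zeros translated back to $Q$ accumulate only on a finite set $\Sigma$. Fix $s_0\in Q\setminus\Sigma$. Along a further subsequence, the same index $j$ maximizes $|G_j(s_0+it_n)|$.

On compact subsets of $Q\setminus\Sigma$, each ratio $G_r(s+it_n)/G_j(s+it_n)$ either equals 1 identically or eventually omits $0$, $1$ and $\infty$. It is also bounded at $s_0$. By Montel's theorem, a subsequence converges to holomorphic functions $\phi_r$ on $Q\setminus\Sigma$, with $\phi_j=1$. They satisfy $\sum_r\phi_r(s)Z_\omega(s+r)=0$ where $\mathrm{Re}\,s>1$.

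Let $r_0$ be the smallest index with $\phi_{r_0}\not\equiv0$. Then

$$Z_\omega(s+r_0)=-\sum_{r>r_0}\frac{\phi_r(s)}{\phi_{r_0}(s)}\,Z_\omega(s+r).$$

The right side is meromorphic in the part of $Q\setminus\Sigma$ where $\mathrm{Re}(s+r_0)>0$. Hence $Z_\omega$, and with it $Z_\omega'/Z_\omega$, continues meromorphically to $0<\mathrm{Re}\,s<2$, $|\mathrm{Im}\,s|<1$, apart from finitely many points.

On the other hand,

$$-Z_\omega'/Z_\omega=\sum_p\omega_p\,p^{-s}\ln p+\sum_p\omega_p^2\,p^{-2s}\ln p+\dots$$

The omitted terms converge absolutely for $\mathrm{Re}\,s>1/3$. By the three-series theorem, for almost every $\omega$ the second series converges for $\mathrm{Re}\,s>1/4$, and the first has abscissa of convergence $1/2$.

A Dirichlet series with independent symmetric coefficients almost surely has its line of convergence as a natural boundary (Ref. [12], Chap. 4, Sec. 6, Theorem 4). The continuation found above therefore exists only for a null set of $\omega$. This contradicts the measure bound $1/2$. ∎

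In summary, if two assemblies have the same magnetization in $W$, then for every $k\ge1$ and every $r$,

$$\sum_{m+i=r}(-1)^m\,p_i(s)\,\hat\nu[c_{kmi}](s)\equiv0. \tag{6}$$

## IV. MAGNETISM

We treat the size first, because it requires no restriction on the form of the anisotropy.

### A. Magnetic size measurement

We compare two size distributions through

$$\delta=\sup\Big\{\int\varphi(\mu)\,d\nu:\ |\varphi|\le1,\ |\varphi'|\le1\Big\}.$$

Below, $C$, $c$ and $\gamma$ are positive constants that depend only on $W$, $\mu_\pm$ and $a_+$.

Suppose that $|M_\nu|\le\varepsilon$ on $W$, which contains a rectangle. We use the two-constants theorem: a bounded holomorphic function in a strip that is at most $\varepsilon$ on a real segment is at most $C\varepsilon^\gamma$ on a given compact subset of the strip. Applying it first in $\beta$ and then in $b$ gives $|M_\nu(b,0)|\le C\varepsilon^\gamma$ for complex $|b|\le\pi/16$.

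At $\beta=0$ the anisotropy drops out of Eq. (1). With $\mathcal L$ the Langevin function,

$$M_\nu(b,0)=\int\mu\,\mathcal L(\mu b)\,d\nu=\sum_{j\ge1}(-1)^{j-1}\frac{2\zeta(2j)}{\pi^{2j}}\,b^{2j-1}\int\mu^{2j}d\nu .$$

Cauchy's inequalities give $|\int\mu^{2j}d\nu|\le C^j\varepsilon^\gamma$ for all $j\ge1$.

We now use a moment-comparison argument familiar from mixture models [13]. The function $\varphi(\mu)/\mu^2$ is Lipschitz in $\mu^2$ on $[\mu_-^2,1]$. By Jackson's theorem, it is within $C/n$ of a polynomial of degree $n$ in $\mu^2$. This polynomial is bounded on a fixed interval, so its coefficients are at most $C^n$. Therefore

$$\delta\le C/n+C^n\varepsilon^\gamma .$$

Taking $n$ to be a small multiple of $\ln(1/\varepsilon)$ gives $\delta\le C/\ln(1/\varepsilon)$.

For the converse, take isotropic clusters with moments $\mu_j=\mu_-+j\eta/n$, $0\le j\le n$. Give $\mu_j$ the weight $2^{-n}\binom nj$, in $P$ for even $j$ and in $P'$ for odd $j$. A zigzag function $\varphi$ gives $\delta\ge\eta/2n$.

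For $b$ in the window, $\mu\mathcal L(\mu b)$ is holomorphic and bounded within a fixed distance $\rho$ of $[\mu_-,1]$. Choose $\eta\le\min(\rho,1-\mu_-)$. Since $M_\nu$ is $2^{-n}$ times an $n$-th finite difference of this function,

$$|M_\nu|\le C\,2^{-n}(\eta/n)^n\,n!\,\rho^{-n}\le C\,2^{-n}.$$

**Result 1.** *Let two assemblies have arbitrary bounded anisotropies, with any correlation between anisotropy and size. If their magnetizations differ by at most $\varepsilon<1/2$ on $W$, then $\delta\le C/\ln(1/\varepsilon)$. In particular, equal magnetizations imply $\nu[1]=0$. If $\mu_-<\mu_+$, then for every small $\varepsilon$ there are such pairs with $\delta\ge c/\ln(1/\varepsilon)$, even without anisotropy.*

An unknown anisotropy thus changes only the constant in the best possible error bound.

### B. Anisotropy

From now on $M_\nu=0$ on $W$, and $a$ is even with harmonics up to a finite degree $L$.

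Take first $k=2$. By Schur's lemma, each $c_{2mi}$ is a linear combination of the mean squares $\langle a_l^2\rangle$. By Sec. III, the degree $l$ contributes only when $m+i\le2l$.

Equation (6) with $r=2L$ therefore states that a polynomial in $s$ times $\hat\nu[\langle a_L^2\rangle]$ vanishes. This polynomial is not zero, because the $p_i$ have distinct degrees and the term $m=2$ is present. Hence $\nu[\langle a_L^2\rangle]=0$. Repeating the argument with $r=2(L-2),\dots,4$ gives $\nu[\langle a_l^2\rangle]=0$ for every $l$.

We next specialize to the anisotropy of an f.c.c. cluster:

$$a(\mathbf u)=\mathbf u\cdot A\mathbf u+\kappa\,a_c(O\mathbf u),\qquad a_c=u_x^2u_y^2+u_y^2u_z^2+u_z^2u_x^2-\tfrac15 . \tag{7}$$

The traceless symmetric matrix $A$ gathers the second-order shape, strain and interface terms. The rotation $O$ places the cubic axes relative to the principal axes of $A$.

The function $a_c$ is a harmonic of degree 4 with range $[-1/5,\,2/15]$. Since this range is not symmetric, $\langle a_c^k\rangle\ne0$ for all $k$ from some $k_0$ on.

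Take $L=4$, $k\ge k_0$ and $r=4k$ in Eq. (6). Every coefficient that appears is a constant times $\kappa^k$, and the constant with $m=k$ is not zero. As before, $\nu[\kappa^k]=0$.

So $\kappa^{k_0}\nu$ annihilates all polynomials in $(\mu,\kappa)$. The projection of $\nu$ on the $(\mu,\kappa)$ plane is then carried by the line $\kappa=0$, and it vanishes by Result 1.

**Result 2.** *For even anisotropies of bounded degree, the magnetization in $W$ determines the mean of each $\langle a_l^2\rangle$ at almost every size. For anisotropies of the form (7), with any correlations between $\mu$, $A$, $\kappa$ and $O$, it determines the joint distribution of $\mu$ and $\kappa$.*

It remains to find the distribution of $A$. Up to a rotation, $A$ is fixed by $X=\frac12\mathrm{tr}A^2$ and $Y=\det A$. Its invariant polynomials of degree $k$ form the space $\mathcal I_k$ spanned by the $X^iY^j$ with $2i+3j=k$.

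**Lemma 2.** *For $a=\mathbf u\cdot A\mathbf u$, the quantities $D_{kj}$ of Eq. (4), with $0\le j\le k/2$, span $\mathcal I_k$.*

*Proof.* Put $a'=\mathbf u\cdot A^2\mathbf u$. Since $\Delta a=-6a$ and $|\nabla a|^2=4(a'-a^2)$, the $D_{kj}$ have the same span as the $\langle a^{k-2j}a'^j\rangle$.

For a positive matrix $H$, a Gaussian integral gives $\langle(\mathbf u\cdot H\mathbf u)^{-3/2}\rangle=(\det H)^{-1/2}$. Take $H=(1-tA)(1-t'A)$ with $t,t'$ small:

$$\big\langle[1-(t+t')a+tt'a']^{-3/2}\big\rangle=f(t)f(t'),\qquad f(t)=(1-Xt^2-Yt^3)^{-1/2}=\sum_mf_mt^m .$$

The span thus contains all the products $f_mf_{k-m}$. We show by induction that these products span $\mathcal I_k$. The cases $k=0,1$ are trivial.

Differentiating $f$ gives

$$m f_m=(m-1)Xf_{m-2}+\big(m-\tfrac32\big)Yf_{m-3}, \tag{8}$$

where terms with a negative index are zero. Let $k\ge2$, and let a linear form $\Lambda$ on $\mathcal I_k$ vanish on all the products. Put

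$$v_m=\Lambda(Xf_mf_{k-2-m}),\qquad w_m=\Lambda(Yf_mf_{k-3-m}),\qquad w_{-1}=0 .$$

Apply Eq. (8) to the first factor of $f_{m+2}f_{k-2-m}$, and to the second factor of $f_mf_{k-m}$. This gives

$$(m+1)v_m+\big(m+\tfrac12\big)w_{m-1}=0\qquad(0\le m\le k-2),$$

$$(k-m-1)v_m+\big(k-m-\tfrac32\big)w_m=0\qquad(0\le m\le k-3).$$

Hence $v_0,w_0,v_1,w_1,\dots$ vanish in turn. By the induction hypothesis, $\Lambda$ vanishes on $X\mathcal I_{k-2}+Y\mathcal I_{k-3}=\mathcal I_k$. ∎

We now assume that the cubic term is a function $\kappa(\mu)$ of the size. This covers $\kappa=0$, a volume term, and a volume plus a surface term. We also assume one of two rules for $O$, the same in both assemblies: the cubic axes coincide with those of $A$, or $O$ is uniformly random and independent of $(\mu,A)$. By Result 2, the two assemblies have the same function $\kappa(\mu)$ almost everywhere.

We prove by induction on $k$ that $\nu[c]=0$ for all $c\in\mathcal I_k$. The case $k=0$ is Result 1, and $\mathcal I_1=\{0\}$.

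Let $k\ge2$. After averaging over $O$, each $c_{kmi}$ is a homogeneous polynomial in $\kappa$ and the eigenvalues of $A$. Under either rule it is symmetric in the eigenvalues. It therefore equals its value at $\kappa=0$, plus terms $\kappa(\mu)^jc$ with $j\ge1$ and $c\in\mathcal I_{k-j}$. These terms integrate to zero by the induction hypothesis, so we may set $\kappa=0$ in Eq. (6).

Take $r=2n$ with $k/2\le n\le k$. Since $i\ge m$, every term other than $m=i=n$ has $i>n$. For those terms $p_i/p_n=O(1/|s|)$. Writing $V_n=\hat\nu[c_{knn}]$, we get

$$V_n(s)=\sum_{m<n}O(1/|s|)\;\hat\nu[c_{k,m,2n-m}](s).$$

By Lemma 2, each $c_{k,m,2n-m}$ is a fixed linear combination of the $c_{kn'n'}$. Consequently, for large $|s|$,

$$\max_n|V_n(s)|\le\frac{C_k}{|s|}\max_n|V_n(s)| .$$

The entire functions $V_n$ thus vanish for large $|s|$, and hence everywhere. Lemma 2 then gives $\nu[c]=0$ on all of $\mathcal I_k$, which completes the induction.

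The measure $\nu$ therefore annihilates every polynomial in $(\mu,X,Y)$. Since these variables are bounded, the Weierstrass theorem shows that their distributions under $P$ and $P'$ coincide.

**Result 3.** *Let the anisotropy have the form (7), with an unknown size-dependent cubic term $\kappa(\mu)$ and one of the two orientation rules above. Then the magnetization in $W$ determines $\kappa(\mu)$ and the joint distribution of the moment and the eigenvalues of $A$. This distribution may be discrete or continuous, may mix easy axes with easy planes, and may have arbitrary correlations.*

Finite and noisy data also give converging error bars. Fix a continuous $\kappa(\mu)$, a dense sequence of points in $W$, and a continuous observable $\varphi(\mu,X,Y)$. Consider all admissible $P$ that reproduce the first $n$ measurements within their accuracy $\varepsilon$. The extreme values of $\int\varphi\,dP$ solve two linear programs, and they enclose the true value.

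Their difference tends to zero as $n\to\infty$ and $\varepsilon\to0$, uniformly over the admissible assemblies. Otherwise, weak compactness would give two limiting assemblies with equal magnetizations on $W$ and different $\int\varphi\,dP$, contrary to Result 3.

## V. DISCUSSION

The neglect of anisotropy in Ref. [1] is not obviously harmless. With the reported $K_{eff}$, a 2.3 nm core has $K_{eff}V/k_B\simeq92$ K, close to the lowest temperature (100 K) treated there as isotropic. Result 1 shows that this approximation and the log-normal law can both be dropped. For a given core magnetization $M_S$, the distribution of the magnetic diameter $d=(6\mu/\pi M_S)^{1/3}$ is determined by the data.

This makes the dead-layer picture testable. Suppose that every cluster carries a moment and that $d$ increases with the geometric diameter $D$. Matching the quantiles of the two distributions then gives the thickness $(D-d)/2$ at each size.

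For example, the log-normal laws reported in Ref. [1] have equal geometric and magnetic widths. Taken at face value, they imply thicknesses of about $0.12D$ and $0.22D$ for the two samples, rather than constant ones. Deciding this point requires the raw curves to be reanalysed with Eq. (1).

Result 2 shows that the choice between cubic and shape anisotropy can be made on the assembly itself, since neither can exactly imitate the other. It also tests Eq. (7), because a harmonic of higher degree would show in the data. Result 3 recovers the biaxiality and the dispersion that Refs. [4,5] parametrize. It also gives their dependence on size, which distinguishes a volume term from an interface term.

These results have limits:

- Results 2 and 3 establish uniqueness, and the error bars converge, but we have obtained no rate for them. Result 1 already shows that fine details are very sensitive to noise. Low-temperature measurements should therefore remain useful in practice.
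- Result 3 does not cover a cubic constant that fluctuates at fixed size, or other rules for $O$. Result 2 covers both.
- Interactions and texture are excluded. A known temperature dependence of $\mu$ or $a$, common to all clusters, can be absorbed in $b$ and $\beta$, provided the window keeps a non-empty interior. An unknown one is not treated.
- The curves give moments. Converting them into diameters still requires $M_S$.

## VI. CONCLUSION

For a dilute, randomly oriented assembly of macrospins, the equilibrium magnetization in any window of field and temperature determines:

- the magnetic size distribution, for any bounded anisotropy, with the optimal error $1/\ln(1/\varepsilon)$;
- the strength of each angular harmonic of the anisotropy at each size, and the joint distribution of the size and the cubic constant;
- the joint distribution of the size and both second-order constants, under the conditions of Result 3.

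The log-normal law, the single anisotropy constant and the attempt time used to characterize Co/Nb clusters are thus unnecessary in principle. The next step is to evaluate the linear-programming bounds on measured curves, to find how much of this information survives at a magnetometer's accuracy.
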